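\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\supp}{\operatorname{supp}}
\begin{document}

\title{Failure of De Giorgi's theorem and of two heat semigroup formulas in Carnot--Carath\'eodory spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every integer $m\ge1$ we construct two linearly independent vector fields of class $C^m$ whose Carnot--Carath\'eodory distance is Ahlfors regular and supports a $(1,1)$-Poincar\'e inequality, but for which De Giorgi's structure theorem is false. The perimeter measure of a Baire generic set of finite perimeter vanishes on every intrinsic $C^1$ or Lipschitz hypersurface, and the blow-ups of the set converge to a half-space almost nowhere. For the same sets the formulas of De Giorgi and of Ledoux, which recover the perimeter from the heat flow, both fail.\\
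\textbf{MSC} (2020): 49Q15, 53C17, 28A75, 35K08.\\
\textbf{Keywords}: Perimeter, rectifiability, Carnot--Carath\'eodory spaces, heat semigroup, Poincar\'e inequality.
\end{abstract}

\section{Introduction}

A family $X=(X_1,\dots,X_q)$ of locally Lipschitz vector fields in $\R^n$ determines a notion of \emph{variation} of a function, and hence a \emph{perimeter} $P(E)$: one replaces the partial derivatives by the $X_i$ in the distributional definition. The resulting theory was founded in \cite{CDG,BM,FSSC96,GN}. Its working hypotheses are metric ones, namely that Lebesgue measure be doubling for the Carnot--Carath\'eodory distance and that a Poincar\'e inequality hold. They yield compactness theorems and isoperimetric inequalities. They also imply, by theorems of Ambrosio \cite{A01,A02}, that the perimeter measure is comparable to the codimension one Hausdorff measure on the essential boundary.

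Three finer facts of the Euclidean theory are missing from this list. The first is De Giorgi's structure theorem \cite{DG55}: a set of finite perimeter blows up to a half-space at almost every point for the perimeter measure, and this measure is carried by countably many $C^1$ hypersurfaces. The other two involve the heat semigroup $W_t$. They are De Giorgi's formula \cite{DG54}
\begin{equation}\label{DG}
P(E)=\lim_{t\to0}\mathcal G_t(E),\qquad \mathcal G_t(E)=\int_{\R^n}|\nabla_XW_t\chi_E|\,dz,
\end{equation}
and Ledoux's formula \cite{Led,MPPP}
\begin{equation}\label{Led}
P(E)=\lim_{t\to0}\mathcal L_t(E),\qquad \mathcal L_t(E)=\sqrt{\frac\pi t}\int_{E^c}W_t\chi_E\,dz .
\end{equation}

Much is known in Carnot groups. The structure theorem was proved in step two by Franchi, Serapioni and Serra Cassano \cite{FSSC03}. After the partial results of \cite{AKL,DLMV}, it has just been obtained in every step by Verzellesi \cite{Ver}. Bramanti, Miranda and Pallara \cite{BMP}, whose paper is our starting point, showed that the upper and lower limits in \eqref{DG} are comparable to $P(E)$. They also deduced a version of \eqref{Led} from the blow-up theorem, and Garofalo and Tralli \cite{GT} showed that the constant in it is the Euclidean one. For smooth bracket generating fields we refer to \cite{AGM} and to \cite{DV}, where the fine theory of $BV$ functions is developed under a rectifiability hypothesis, called property $\mathcal R$, or $\mathcal{LR}$ in its Lipschitz form. In doubling metric spaces with a Poincar\'e inequality, Marola, Miranda and Shanmugalingam \cite{MMS} obtained a criterion of Ledoux type for the finiteness of the perimeter.

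It is natural to ask whether the three facts hold for vector fields under the metric hypotheses alone. We prove that \emph{none of them does}, even if the space is Ahlfors regular and the fields have any prescribed finite number of continuous derivatives (Theorems \ref{T1}, \ref{T2} and \ref{T3}). Lipschitz rectifiability fails as well, and the failure is the typical behaviour of sets of finite perimeter. Thus no proof of the results of \cite{Ver}, or of \eqref{Led}, can rest only on volume growth, the Poincar\'e inequality and a fixed amount of smoothness.

The mechanism is visible in the model
\begin{equation}\label{model}
X_1=\partial_a,\qquad X_2=\partial_b+\phi(a)\,\partial_\zeta ,
\end{equation}
where $\phi$ is periodic, has mean zero and takes values in $[-1,1]$. The horizontal gradient of $b+\sigma\zeta$ is $(0,1+\sigma\phi)$. Hence all the half-spaces $\{b+\sigma\zeta>0\}$ with $|\sigma|\le1$ have the same constant horizontal normal, and the plane $\{b=0\}$ can be folded into a zigzag with slopes $\pm\sigma$ at no cost in perimeter. The heat flow does notice the folds: the perimeter depends on the mean of $1+\sigma\phi$, and the diffusion on its quadratic mean. Moreover, when $|\sigma|$ is close to $1$ the folded surface almost contains segments in the direction of its own normal. Sets with constant normal other than vertical half-spaces exist in Carnot groups too \cite{FSSC03,BLD}, but the folding uses the boundedness of $\phi$, which no nonconstant polynomial has.

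We have to reproduce \eqref{model} at every point, in every direction and on longer and longer ranges of scales. We use lacunary series as coefficients, and add coordinates with polynomial coefficients which absorb the Taylor polynomials of the slower terms. Two series are interlaced, so that the defect in volume growth caused by one is compensated by the other. Continuous vector fields have recently been used by Eriksson-Bique and Le Donne \cite{EBLD}, for a different purpose, to construct spaces of non-integer dimension with a Poincar\'e inequality. Our proof of the Poincar\'e inequality is by averaging over paths, in the tradition of \cite{Jer}. The folding is a corrugation in the spirit of Nash \cite{Nash}, and, as is common in convex integration, Baire's theorem takes the place of an explicit iteration.

\section{Preliminaries and Main Results}

The first two subsections fix the class of vector fields and the notation for perimeters. The results are stated in the third.

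\subsection{Vector fields and heat semigroups}

We write points of $\R^n=\R^2\times\R^N$ as $z=(x,p)$. Let $V^1,\dots,V^N:\R^2\to\R^2$ be divergence free fields of class $C^1$ and of at most polynomial growth, and set
\begin{equation}\label{fields}
X_i=\partial_{x_i}+\sum_{l=1}^NV^l_i(x)\,\partial_{p_l},\quad i=1,2,\qquad \nabla_X=(X_1,X_2).
\end{equation}
For $\xi\in\R^N$ put $V_\xi=\sum_l\xi_lV^l$, so that $\nabla_X(\xi\cdot p)=V_\xi(x)$.

\textbf{The distance.} For a rectifiable planar path $\gamma$ from $x$ to $x'$ define $H(\gamma)\in\R^N$ by $\xi\cdot H(\gamma)=\int_\gamma V_\xi\cdot dx$. The horizontal lift of $\gamma$ starting at $(x,p)$ ends at $(x',p+H(\gamma))$. The Carnot--Carath\'eodory distance $d(z,z')$ is the infimum of the lengths of the planar paths whose lift joins $z$ to $z'$. We denote open $d$-balls by $B(z,r)$, planar discs by $D(x,r)$, and Lebesgue measure by $|\cdot|$. For $w\in\R^2$ let
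\[
z\star w=\big(x+w,\ p+H([x,x+w])\big).
\]
Then $z\mapsto z\star tw$ is the flow of $w_1X_1+w_2X_2$. It preserves Lebesgue measure.

\textbf{The semigroup.} Let $\beta$ be a planar Brownian motion with generator $\Delta$, and
\[
Z^z_t=\Big(x+\beta_t,\ p+\Big(\int_0^tV^l(x+\beta_s)\cdot d\beta_s\Big)_{l=1}^N\Big),\qquad W_tf(z)=\Ex f(Z^z_t).
\]
Since $\operatorname{div}V^l=0$, the generator of $Z$ is $L=X_1^2+X_2^2$, and $W_t$ is the symmetric Markov semigroup associated with the form $\int|\nabla_Xf|^2$. (After a Fourier transform in $p$ this is the Feynman--Kac--It\^o formula \cite[\S15]{Sim}.) We put $\mm_t=\Ex|\beta^1_t|=2\sqrt{t/\pi}$. By symmetry, if $|E|<\infty$,
\begin{equation}\label{Lsym}
\mathcal L_t(E)=\frac1{\mm_t}\int\Ex|\chi_E(z)-\chi_E(Z^z_t)|\,dz=\frac2{\mm_t}\int\Ex\big(\chi_E(z)-\chi_E(Z^z_t)\big)^+dz .
\end{equation}
If $u$ is smooth and constant outside a compact set, It\^o's formula gives
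\begin{equation}\label{ito}
\Ex|Z^z_t-z|^2\le Ct,\qquad \Ex\big|u(Z^z_t)-u(z)-\nabla_Xu(z)\cdot\beta_t\big|\le Ct
\end{equation}
for $t\le1$, locally uniformly in $z$.

\subsection{Sets of finite perimeter}

A measurable set $E$ has \emph{finite perimeter} if the distribution $\nabla_X\chi_E$ is a finite $\R^2$-valued measure. We write $\mu_E$ for its total variation and $P(E)=\mu_E(\R^n)$. For $O$ open, $\mu_E(O)$ is lower semicontinuous under $L^1$ convergence. The same holds for the variation of functions, so $\mathcal G_t$ is lower semicontinuous under $L^1$ convergence. Clearly $\mathcal L_t$ is continuous.

Suppose that $u\in C^1(\R^n)$, that $\Sigma=\{|u|<s_0\}$ is bounded and that the Euclidean gradient $\nabla u$ does not vanish on $\Sigma$. For $|s|<s_0$ the perimeter measure of $\{u>s\}$ is the Euclidean surface measure on $\{u=s\}$ multiplied by $|\nabla_Xu|/|\nabla u|$. Hence, for Borel $\Psi\ge0$,
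\begin{equation}\label{coarea}
\int_{-s_0}^{s_0}\int\Psi(s,z)\,d\mu_{\{u>s\}}(z)\,ds=\int_\Sigma\Psi(u(z),z)\,|\nabla_Xu|\,dz .
\end{equation}

Let $\mathcal E$ be the space of sets of finite measure and finite perimeter, modulo null sets, with the distance of strict convergence
\[
\varrho(E,F)=|E\triangle F|+|P(E)-P(F)| .
\]
A property holds for the \emph{generic} set if it holds on a dense $G_\delta$ subset of $\mathcal E$. We call $E$ \emph{regular} if $E=\{u>0\}$, where $u\in C^\infty(\R^n)$ equals a negative constant outside a compact set and has $0$ as a regular value. In that case $\{u>s\}\to E$ in $\mathcal E$ as $s\to0$.

\begin{lemma}\label{baire}
$\mathcal E$ is a Baire space in which regular sets are dense. For $g\in C_c(\R^n)$ the map $E\mapsto\int g\,d\mu_E$ is continuous on $\mathcal E$.
\end{lemma}
\begin{proof}
Characteristic functions form a closed subset $Y$ of $L^1$. The map $E\mapsto(\chi_E,P(E))$ is an isometry of $\mathcal E$ onto the subset
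\[
\{(\chi_E,t):P(E)\le t\}\cap\bigcap_{i\ge1}\{(\chi_E,t):P(E)>t-1/i\}
\]
of $Y\times\R$, which is a $G_\delta$ by lower semicontinuity. So $\mathcal E$ is completely metrizable.

Given $E\in\mathcal E$, there are smooth $f_i\to\chi_E$ in $L^1$ with $\int|\nabla_Xf_i|\to P(E)$, see \cite{FSSC96,GN}. We may assume that they have compact support: cut off first in $x$ and then, at a much larger distance, in $p$. Along a subsequence $\{f_i>s\}\to E$ in measure for a.e.\ $s\in(0,1)$. By the coarea formula, Fatou's lemma and lower semicontinuity, $\liminf_iP(\{f_i>s\})=P(E)$ for a.e.\ such $s$. Density now follows from Sard's theorem.

The last assertion follows from lower semicontinuity on open sets and the convergence of the total masses.
\end{proof}

\begin{definition}
A Borel set $S\subset\R^n$ is \emph{transversal} if for each $z\in S$ there is a unit vector $e\in\R^2$ such that $\liminf_{t\downarrow0}d(z\star te,S)/t>0$.
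\end{definition}

This weak requirement is met by the usual intrinsic hypersurfaces. An \emph{$X$-Lipschitz hypersurface} \cite{Vit,DV} is locally the zero set of a $d$-Lipschitz function $f$ with $e\cdot\nabla_Xf\ge c>0$ for some $e$. It is transversal, because $f(z\star te)\ge ct$ for $z\in S$ and small $t>0$. A \emph{$C^1_X$ hypersurface}, for which $f$ and $\nabla_Xf$ are continuous and $\nabla_Xf\neq0$, is a special case.

\subsection{Main results}

We first state the properties of the space.

\begin{theorem}\label{T1}
Let $m\ge1$ and $n=2m^2+m+4$. The fields $X_1,X_2$ of the form \eqref{fields} constructed in Section~\ref{S1} are of class $C^m$ on $\R^n$, and there are an integer $Q$ and a constant $C_0$ such that:
\begin{itemize}
\item[(i)] on each bounded set, $C^{-1}|z-z'|\le d(z,z')\le C|z-z'|^{1/Q}$ for some $C$;
\item[(ii)] $C_0^{-1}r^Q\le|B(z,r)|\le C_0r^Q$ for all $z\in\R^n$ and $r>0$;
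\item[(iii)] for every ball $B=B(z,r)$ and every $u\in C^1(B(z,C_0r))$, with mean $u_B$ on $B$,
\[
\int_B|u-u_B|\le C_0\,r\int_{B(z,C_0r)}|\nabla_Xu| .
\]
\end{itemize}
\end{theorem}

The next two theorems refer to these fields. To measure how much of the boundary of $E$ a ball contains, we set
\[
o_E(z,r)=r^{-Q}\min\{|B(z,r)\cap E|,\ |B(z,r)\setminus E|\}.
\]

\begin{theorem}\label{T2}
The generic $E\in\mathcal E$ has $P(E)>0$ and the following properties.
\begin{itemize}
\item[(i)] For $\mu_E$-a.e.\ $z$, for every unit vector $e\in\R^2$ and every $\delta>0$,
\[
\limsup_{r\to0}\,o_E(z\star re,\delta r)>0 .
\]
\item[(ii)] For $\mu_E$-a.e.\ $z=(x,p)$ there is no unit vector $\nu$ such that
\[
\big|B(z,r)\cap\big(E\triangle\{(x',p'):(x'-x)\cdot\nu>0\}\big)\big|=o(r^Q)\quad\text{as }r\to0 .
\]
\item[(iii)] $\mu_E(S)=0$ for every transversal set $S$, and in particular for every $C^1_X$ or $X$-Lipschitz hypersurface.
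\end{itemize}
\end{theorem}

Statement (i) says that every horizontal line through $z$, the normal one included, is tangent to the boundary along a sequence of scales.

\begin{theorem}\label{T3}
There is $c>0$, depending only on $m$, such that the generic $E\in\mathcal E$ satisfies
\begin{gather}
\limsup_{t\to0}\mathcal G_t(E)\ge(1+c)P(E),\qquad \limsup_{t\to0}\mathcal L_t(E)\ge(1+c)P(E),\label{sup}\\
\liminf_{t\to0}\mathcal L_t(E)\le P(E).\label{inf}
\end{gather}
In particular \eqref{DG} is false, and the limit in \eqref{Led} does not exist.
\end{theorem}

\begin{remark}{\rm
The case $m=\infty$ is of a different nature. For smooth fields the lower bound in Theorem~\ref{T1}(ii) forces H\"ormander's condition, since otherwise, for each $s$, the balls $B(z,r)$ at some point would lie within $O(r^s)$ of a smooth hypersurface. We claim nothing about smooth H\"ormander systems.
}\end{remark}

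\section{Proof of Theorem~\ref{T1}}\label{S1}

Put $k=2m$. In this section $c,C>0$ depend only on $k$, unless stated otherwise.

\textbf{The construction.} Call $f$ antiperiodic if $f(a+1)=-f(a)$. Such a function has a unique antiperiodic primitive. Integrating a square wave $k+1$ times and normalizing, we get an antiperiodic $\phi\in C^k(\R)$ (an Euler spline) with
\[
\phi(\R)=[-1,1],\qquad \phi^{(k+1)}=(-1)^ic_\phi\ \text{ on }(i,i+1),\ i\in\mathbb Z,\qquad c_\phi>0 .
\]
It is constant on no interval. Let $\varepsilon\in(0,\frac12)$ be a small number, to be fixed in terms of $k$ in Lemma~\ref{random}. For $j\ge0$ put
\[
\kappa_j=\varepsilon^{(k+1)j^2},\qquad r_j=\varepsilon^{j^2+(j+1)^2},\qquad\theta_j=(\cos j,\sin j).
\]
Then $\kappa_j\kappa_{j+1}=r_j^{k+1}$ and $r_j=\varepsilon^{4j}r_{j-1}$, and every unit vector is the limit of a subsequence of $(\theta_j)$. With $\perp$ denoting rotation by $\pi/2$, define
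\begin{gather*}
U_0(x)=\kappa_0\,(x_1/r_0)^{k+1}\theta_0^\perp,\qquad U_j(x)=\kappa_j\,\phi(\theta_j\cdot x/r_j)\,\theta_j^\perp\quad(j\ge1),\\
A_0=\sum_{j\ \rm even}U_j,\qquad A_1=\sum_{j\ \rm odd}U_j .
\end{gather*}
These fields are divergence free. They are of class $C^m$, because $\kappa_jr_j^{-m}=\varepsilon^{j^2-2mj-m}$ is summable. For each multi-index $\alpha$ with $|\alpha|\le k-1$ choose a homogeneous polynomial $g_\alpha$ with $\Delta g_\alpha=x^\alpha$, and let $\Pi_\alpha=(\nabla g_\alpha)^\perp$. Then $\operatorname{div}\Pi_\alpha=0$ and $\curl\Pi_\alpha=x^\alpha$. Every polynomial field of degree at most $k$ is a combination of the $\Pi_\alpha$ plus the gradient of a polynomial.

The fields $V^1,\dots,V^N$ are $A_0$, $A_1$ and the $\Pi_\alpha$, so $N=2+k(k+1)/2$. Accordingly we write
\[
V_\xi=\xi_0A_0+\xi_1A_1+\sum_\alpha\xi_\alpha\Pi_\alpha ,
\]
and we denote the parity of an integer $l$ by $[l]\in\{0,1\}$.

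\textbf{Sizes at scale $r$.} Modulo polynomials of degree $k$, the size of $U_l$ on a disc of radius $r$ is
\[
w_0(r)=r^{k+1}/\kappa_1,\qquad w_l(r)=\min\{\kappa_l,\ r^{k+1}/\kappa_{l+1}\}\quad(l\ge1).
\]
Let $\omega_i(r)=\sum_{[l]=i}w_l(r)$, and let $j=j(r)\ge0$ be the least index with $r_{j+1}\le r$. Then $w_l(r)=r^{k+1}/\kappa_{l+1}$ for $l\le j$ and $w_l(r)=\kappa_l$ for $l>j$. Moreover $w_{j+2}(r)\le w_j(r)$, and $w_{j-1}(r)\le\kappa_{j+1}$ if $j\ge1$. Since $\kappa_{l+2}\le\varepsilon\kappa_l$, it follows that
\begin{equation}\label{omega}
w_j(r)\le\omega_{[j]}(r)\le4w_j(r),\qquad\kappa_{j+1}\le\omega_{[j+1]}(r)\le4\kappa_{j+1}.
\end{equation}
This gives the compensation between the two series:
\begin{equation}\label{product}
r^{k+1}\le\omega_0(r)\,\omega_1(r)\le16\,r^{k+1}\qquad\text{for all }r>0 .
\end{equation}

Fix $x\in\R^2$ and $r>0$. Let $T_i$ be the Taylor polynomial of degree $k$ at $x$ of $\sum_{l\le j,\,[l]=i}U_l$. The derivatives of order $k+1$ of $U_l$ are bounded by $C/\kappa_{l+1}$, so
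\begin{equation}\label{taylor}
|A_i-T_i|\le C\omega_i(r)\quad\text{on }D(x,4r).
\end{equation}
Write $V_\xi=\xi_0(A_0-T_0)+\xi_1(A_1-T_1)+P_\xi$ and $\curl P_\xi(y)=\sum_\alpha\xi'_\alpha(y-x)^\alpha$. The linear map $\xi\mapsto(\xi_0,\xi_1,(\xi'_\alpha))$ is triangular, with determinant $1$. Define a norm and a parallelepiped by
\begin{gather*}
|\xi|_{x,r}=|\xi_0|\,\omega_0(r)+|\xi_1|\,\omega_1(r)+\sum_\alpha|\xi'_\alpha|\,r^{|\alpha|+1},\\
K(x,r)=\{v\in\R^N:\ \xi\cdot v\le r|\xi|_{x,r}\text{ for all }\xi\}.
\end{gather*}
By \eqref{product},
\begin{equation}\label{volK}
c\,r^{Q-2}\le|K(x,r)|\le Cr^{Q-2},\qquad Q=N+k+3+\sum_{i=1}^ki^2 .
\end{equation}

The next lemma shows that $K(x,r)$ describes the values of $H$ on loops of length about $r$. For a Borel function $G\ge0$ on $\R^2$ we write
\[
\mathcal R_rG(x)=\int_{D(x,r)}\frac{G(y)}{|y-x|}\,dy .
\]

\begin{lemma}\label{random}
If $\varepsilon$ is small enough, the following hold for all $x$ and $r$.
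\begin{itemize}
\item[(i)] $|\xi\cdot H(\gamma)|\le C\operatorname{length}(\gamma)\,|\xi|_{x,r}$ for every $\xi$ and every loop $\gamma$ in $D(x,4r)$.
\item[(ii)] There is a random loop $\gamma$ in $D(x,2r)$, based at $x$ and of length at most $Cr$, such that for all $\xi$ and $G$
\[
\Ex|\xi\cdot H(\gamma)|\ge c\,r|\xi|_{x,r},\qquad\Ex\int_\gamma G\,ds\le C\,\mathcal R_{2r}G(x).
\]
\end{itemize}
\end{lemma}
\begin{proof}
Statement (i) follows from \eqref{taylor}, since $P_\xi$ differs from $\sum\xi'_\alpha\Pi_\alpha(\cdot-x)$ by a gradient.

To prove (ii), let $j=j(r)$. For $0<s\le r$ put $\rho=\rho(s)=s/(10k+10)$ and
\[
I(s)=\frac1{\pi r^2\rho}\int_{D(x,r)}\Big|\int_{D(y,\rho)}\curl V_\xi\Big|\,dy,\qquad I=I(r)+I(r_{j+1})+I(r_{j+2}).
\]
We claim that
\begin{equation}\label{claim}
|\xi|_{x,r}\le CI .
\end{equation}

Let $i\ge0$ and $s\le r$, with $s\le r_i$ if $i\ge1$. Let $\Delta^k$ be the $k$-th order difference operator with step $\rho\theta_i$, and $F_l(y)=\int_{D(y,\rho)}\curl U_l$. Stokes' theorem gives $|F_l|\le2\pi\rho\kappa_l$ for $l\ge1$, and the bound on the derivatives of $U_l$ gives $|\Delta^kF_l|\le C\rho^{k+2}/\kappa_{l+1}$ for all $l$. Hence $|\Delta^kF_l|\le C\rho\,w_l(s)$.

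In the opposite direction, if the distance from $\theta_i\cdot y$ to $r_i\mathbb Z$ exceeds $s/10$, then the $k$-th derivative of $\curl U_i$ along $\theta_i$ is constant on the region involved in $\Delta^kF_i(y)$. So $|\Delta^kF_i(y)|\ge c\rho\,w_i(s)$. For $i=0$ this holds for every $y$, and for $i\ge1$ it holds on a fixed proportion of $D(x,r/2)$, because $s\le\min\{r,r_i\}$. Finally, $\Delta^k$ annihilates the contribution of the $\Pi_\alpha$. Integrating over $D(x,r/2)$ we get
\begin{equation}\label{test}
|\xi_{[i]}|\,w_i(s)\le C\Big(I(s)+\sum_{l\ne i}|\xi_{[l]}|\,w_l(s)\Big),
\end{equation}
with $C$ independent of $\varepsilon$.

Put $b_l=|\xi_{[l]}|\kappa_l$, and apply \eqref{test} with $i\in\{j+1,j+2\}$ and $s=r_i$. The sum of $w_l(r_i)$ over the $l\ne i$ with $[l]=[i]$ is at most $4\varepsilon\kappa_i$, and the sum over $[l]\ne[i]$ is at most $4\kappa_{i+1}$. For small $\varepsilon$ we obtain $b_i\le C(I+b_{i+1})$ for both values of $i$. Since $b_{j+3}\le\varepsilon b_{j+1}$, this gives $b_{j+1}+b_{j+2}\le CI$ for small $\varepsilon$. Now \eqref{test} with $i=j$ and $s=r$ yields
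\[
|\xi_{[j]}|w_j(r)\le C\big(I+\varepsilon|\xi_{[j]}|w_j(r)+b_{j+1}+b_{j+2}\big).
\]
We fix $\varepsilon$ so small that the second term on the right can be absorbed as well. By \eqref{omega},
\[
|\xi_0|\omega_0(r)+|\xi_1|\omega_1(r)\le CI .
\]
By this bound, \eqref{taylor} and Stokes' theorem, the quantity $I(r)$ computed with $P_\xi$ in place of $V_\xi$ is at most $CI$. Convolution with the characteristic function of a disc is injective on polynomials. Scaling and the equivalence of norms in finite dimension therefore give $\sum|\xi'_\alpha|r^{|\alpha|+1}\le CI$. This proves \eqref{claim}.

Choose $s$ uniformly in the list $r,r_{j+1},r_{j+2}$, and independently $y$ uniformly in $D(x,r)$. The loop $\gamma$ follows the segment from $x$ to $y+(\rho,0)$, runs $\lceil r/\rho\rceil$ times around $\partial D(y,\rho)$, and returns along the segment. Its length is at most $Cr$, and $\Ex|\xi\cdot H(\gamma)|\ge rI/3$. The circles contribute at most $Cr^{-1}\int_{D(x,2r)}G$ to $\Ex\int_\gamma G\,ds$. By polar coordinates, the segments contribute at most $C\mathcal R_{2r}G(x)$.
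\end{proof}

Combining (ii) at scale $2r$ with (i) at scale $r$, we get
\begin{equation}\label{doubling}
K(x,2r)\subset CK(x,r).
\end{equation}
It also follows from (ii) that the diameter of $K(x,r)$ is $O(r)$ as $r\to0$, locally uniformly in $x$.

\begin{lemma}\label{loops}
Given $v\in K(x,r)$ and a Borel function $G\ge0$, there is a loop $\gamma$ based at $x$, of length at most $Cr$, with
\[
H(\gamma)=v,\qquad\int_\gamma G\,ds\le C\sum_{i\ge0}\mathcal R_{2^{1-i}r}G(x).
\]
\end{lemma}
\begin{proof}
Use linear coordinates in which $K(x,r)=[-1,1]^N$. The random loop satisfies $|H(\gamma)|\le C$, and $\Ex|\xi\cdot H(\gamma)|\ge c$ for unit vectors $\xi$. Hence $|\xi\cdot H(\gamma)|\ge c/2$ with probability bounded below. By Chebyshev's inequality, some such realization also satisfies $\int_\gamma G\,ds\le C\mathcal R_{2r}G(x)$. We choose $N$ loops $\gamma_1,\dots,\gamma_N$ in this way, each time with $\xi$ orthogonal to the vectors $H(\gamma_i)$ already found. The matrix with columns $H(\gamma_i)$ is bounded, and its determinant is at least $(c/2)^N$ in absolute value.

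Consequently, for $M\ge1$, each vector of $MK(x,r)$ is a combination of the $H(\gamma_i)$ with integer coefficients of size at most $CM$, plus a remainder in $CK(x,r)$. By \eqref{doubling} the remainder lies in $C_1K(x,r/2)$, where $C_1\ge1$ does not depend on $M$. Take $M=C_1$ and repeat the procedure with the remainder at the scales $r/2,r/4,\dots$. The remainders tend to $0$. The concatenation of all the loops used, with their multiplicities and orientations, has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Given $z=(x,p)$, write any other point as
\begin{equation}\label{param}
z'=(x',\ p+H([x,x'])+v),\qquad dz'=dx'\,dv .
\end{equation}
If $d(z,z')<r$, then $|x'-x|<r$, and $v\in CK(x,r)$ by Lemma~\ref{random}(i). Conversely, if $|x'-x|<r$ and $v\in K(x,r)$, then $d(z,z')\le Cr$ by Lemma~\ref{loops}. Now (ii) follows from \eqref{volK}.

For $x$ in a bounded set and $r\le1$, the symmetric convex set $K(x,r)$ has bounded diameter and volume at least $cr^{Q-2}$. It therefore contains a Euclidean ball about $0$ of radius comparable to $r^{Q-2}$. This gives the upper bound in (i). The lower bound holds because the $V^l$ are locally bounded.

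To prove (iii), let $B=B(z_0,r)$ and $B^*=B(z_0,C_0r)$, with $C_0$ large, and set
\[
G(y)=\int_{\{p:\,(y,p)\in B^*\}}|\nabla_Xu(y,p)|\,dp .
\]
For $z,z'\in B$, in \eqref{param} we have $|x'-x|<2r$ and $v\in C_2K(x,r)$, with $C_2$ an integer. Fix $x,x',v$. Let $\gamma$ run $C_2$ times along the loop given by Lemma~\ref{loops} for $v/C_2$, and then along $[x,x']$. Its lifts starting in $B$ stay in $B^*$, and they are translates of one another in the variable $p$. Hence
\[
\int_{\{p:\,(x,p)\in B\}}|u(z)-u(z')|\,dp\le\int_\gamma G\,ds\le C\sum_{i\ge0}\mathcal R_{2^{1-i}r}G(x)+\int_{[x,x']}G\,ds .
\]
Integrate in $v$, then in $x'$, then in $x$, and use $\int\mathcal R_sG\,dx=2\pi s\int G$. The result is
\[
\int_B\int_B|u(z)-u(z')|\,dz\,dz'\le Cr^{Q+1}\int_{B^*}|\nabla_Xu| ,
\]
and (iii) follows from (ii).
\end{proof}

By smooth approximation \cite{FSSC96,GN}, (iii) gives the relative isoperimetric inequality
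\begin{equation}\label{iso}
o_E(z,r)\le Cr^{1-Q}\mu_E(B(z,C_0r)).
\end{equation}

\section{Proof of Theorem~\ref{T2}}\label{S2}

We begin with the folding procedure, which also serves for Theorem~\ref{T3}. Let $E=\{u>0\}$ be regular, and let $s_0>0$ be so small that $\{|u|\le s_0\}$ is compact and contains no critical point of $u$. Set
\[
\Sigma=\{|u|<s_0\},\qquad\Sigma'=\Sigma\cap\{\nabla_Xu\ne0\},\qquad E_s=\{u>s\}.
\]
Let $\lambda$ be the measure $\chi_\Sigma|\nabla_Xu|\,dz$, which by \eqref{coarea} equals $\int_{-s_0}^{s_0}\mu_{E_s}\,ds$. We call $\psi$ an \emph{amplitude} if $\psi\in C^\infty_c(\Sigma')$ and $0\le\psi<1$. In the estimates below, $C$ and $o(\cdot)$ may depend on $u$, $s_0$ and $\psi$, and the limits are taken as $j\to\infty$.

Let $j$ be large, and put
\[
a_j(z)=\theta_j\cdot x/r_j,\qquad h_j=\varepsilon^{-j}r_j,\qquad\ell_j=\varepsilon^{-2j}r_j=\varepsilon^{2j}r_{j-1}.
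\]
Divide $\R^2$ into a grid of squares of side $\ell_j$. Consider a square with centre $x_0$, and let $T$ be the Taylor polynomial of degree $k$ at $x_0$ of $\sum_{l<j,\,[l]=[j]}U_l$. It is divergence free, and it is a combination of the $\Pi_\alpha$ plus a gradient. So there is a polynomial $\zeta=\xi\cdot p+g(x)$, with $|\xi|\ge1/\kappa_j\ge1$, such that
\begin{equation}\label{zeta}
\nabla_X\zeta=\frac{A_{[j]}-T}{\kappa_j}=\phi(a_j)\,\theta_j^\perp+R(x),\qquad L\zeta=0 .
\end{equation}
By Taylor's formula and the identity $\kappa_{j-1}\kappa_j=r_{j-1}^{k+1}$,
\begin{equation}\label{rest}
|R(x)|\le C\Big(\frac{|x-x_0|}{r_{j-1}}\Big)^{k+1}+\frac{2\kappa_{j+2}}{\kappa_j}\qquad\text{for all }x\in\R^2 .
\end{equation}
Thus $R=o(1)$ on the square, and $\zeta$ plays the role of the third coordinate in \eqref{model}. Over each square we use its own function $\zeta$.

Choose a smooth $\eta_j:\R^2\to[0,1]$ with $|\nabla\eta_j|\le Cj/\ell_j$, which vanishes within distance $\ell_j/(2j)$ of the grid lines and equals $1$ beyond distance $\ell_j/j$. Choose a smooth $1$-periodic zigzag function $\Theta_j$ with $|\Theta_j|\le1$, $|\Theta_j'|\le1$ and $|\Theta_j''|\le Cj$, such that $|\Theta'_j|=1$ outside a proportion $1/j$ of the period. Let $\Phi$ be the antiperiodic primitive of $\phi$. The functions
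\[
v_1=\theta_j\cdot\nabla_Xu,\qquad v_2=\theta_j^\perp\cdot\nabla_Xu
\]
are bounded in $C^1$ independently of $j$. We define
\begin{equation}\label{uj}
\sigma_j=\psi\,\eta_j\,\Theta_j'(\zeta/h_j),\qquad u_j=u+h_j\,\psi\,\eta_j\,\Theta_j(\zeta/h_j)\,v_2+r_j\,\sigma_j\,\Phi(a_j)\,v_1,
\end{equation}
and $E^j_s=\{u_j>s\}$. The functions $u_j$ are of class $C^1$, agree with $u$ outside $\supp\psi$, and converge uniformly to $u$. In particular $\{|u_j|<s_0\}=\Sigma$ for large $j$.

\begin{proposition}\label{fold}
\begin{itemize}
\item[(i)] Uniformly on $\R^n$ we have $r_j\nabla_X\sigma_j\to0$ and
\[
\nabla_Xu_j=\big(1+\sigma_j\phi(a_j)\big)\nabla_Xu+o(1).
\]
\item[(ii)] Let $\Gamma(z,\sigma,a)$ be continuous, compactly supported in $z$, and such that $\Gamma(z,-\sigma,a)=\Gamma(z,\sigma,a+1)$. Then
\[
\int\Gamma(z,\sigma_j(z),a_j(z))\,dz\to\int\frac12\int_0^2\Gamma(z,\psi(z),a)\,da\,dz .
\]
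\item[(iii)] For large $j$, $u_j$ has no critical points in $\Sigma$, and $\sup_{|s|<s_0}\varrho(E^j_s,E_s)\to0$.
\end{itemize}
\end{proposition}
\begin{proof}
(i) We have $r_j/h_j=h_j/\ell_j=\varepsilon^j$, and $\nabla_X\zeta$ is bounded over its square. Hence $r_j|\nabla_X\sigma_j|\le C(r_j+j\varepsilon^j)$. When we differentiate $u_j-u$, all terms are $O(h_j+j\varepsilon^j)$ except
\[
\sigma_jv_2\nabla_X\zeta+\sigma_jv_1\phi(a_j)\theta_j=\sigma_j\phi(a_j)\nabla_Xu+\sigma_jv_2R .
\]

(ii) For $0\le s\le2$ the measure preserving map $z\mapsto z\star sr_j\theta_j$ adds $s$ to $a_j$. It changes $z$ and $\sigma_j$ by $o(1)$, uniformly on compact sets. Averaging in $s$, we may therefore replace $\Gamma$ by its mean over the period $a\in[0,2]$, which is even in $\sigma$. It remains to note that $|\{|\sigma_j|\ne\psi\}|\to0$. Indeed, $\{\eta_j\ne1\}$ meets $\supp\psi$ in a set of measure $O(1/j)$. So does $\{|\Theta'_j(\zeta/h_j)|\ne1\}$, because $\zeta/h_j$ is affine in $p$ with gradient of length at least $1$.

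(iii) Take $\psi_1\in C_c^\infty(\Sigma')$ with $0\le\psi_1\le1$ and $\psi_1=1$ near $\supp\psi$. Let $\nu=\nabla_Xu/|\nabla_Xu|$, which is $C^1$ on $\Sigma'$. Since $1+\sigma_j\phi\ge1-\max\psi>0$, part (i) shows that on $\supp\psi_1$ the vector $\nabla_Xu_j$ does not vanish and its direction $\nu_j$ converges uniformly to $\nu$. This proves the first assertion. Next, $|E^j_s\triangle E_s|\le C\|u_j-u\|_\infty$. By the divergence theorem, uniformly in $s$,
\[
\int\psi_1\,\nu\cdot\nu_j\,d\mu_{E^j_s}=-\int_{E^j_s}\nabla_X\cdot(\psi_1\nu)\ \to\ -\int_{E_s}\nabla_X\cdot(\psi_1\nu)=\int\psi_1\,d\mu_{E_s}.
\]
As $\nu\cdot\nu_j\to1$ uniformly and $(1-\psi_1)\mu_{E^j_s}=(1-\psi_1)\mu_{E_s}$, we conclude that $P(E^j_s)\to P(E_s)$ uniformly in $s$.
\end{proof}

The following lemma transfers estimates from folded sets to generic ones.

\begin{lemma}\label{generic}
Let $\mathcal J_j:\mathcal E\to[0,\infty]$ be lower semicontinuous and $\mathcal I:\mathcal E\to\R$ continuous. Suppose that for all $u$ and $s_0$ as above there is an amplitude such that
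\begin{equation}\label{hyp}
\limsup_{j\to\infty}\int_{-s_0}^{s_0}\mathcal J_j(E^j_s)\,ds\ge\int_{-s_0}^{s_0}\mathcal I(E_s)\,ds .
\end{equation}
Then $\limsup_j\mathcal J_j(E)\ge\mathcal I(E)$ for the generic $E$.
\end{lemma}
\begin{proof}
The set $\mathcal O_i=\bigcup_{j\ge i}\{\mathcal J_j>\mathcal I-1/i\}$ is open. By Lemma~\ref{baire} it suffices to show that it meets each neighbourhood $\mathcal U$ of a regular set. We may assume that $\mathcal I$ oscillates by less than $1/(2i)$ on $\mathcal U$. If $s_0$ is small and $j$ is large, all the sets $E_s$ and $E^j_s$ with $|s|<s_0$ belong to $\mathcal U$, by Proposition~\ref{fold}(iii). By \eqref{hyp}, one of these $E^j_s$ belongs to $\mathcal O_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
The condition $|E|>0$ defines an open dense subset of $\mathcal E$, and it implies $P(E)>0$ by \eqref{iso}.

(i) Fix $\delta\in(0,1)$. For $|\sigma|\le1$ the function $1+\sigma\phi$ is nonnegative and vanishes on no interval. Therefore
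\[
c_0=\min_{|\sigma|\le1,\ a\in\R}\ \int_a^{a+\delta/4}(1+\sigma\phi)\ \in\ (0,\delta/4].
\]
Let $\vartheta=c_0/(16+16\|\phi'\|_\infty)$. Given a closed arc $J$ of the unit circle of length at most $\vartheta$ and a function $0\le g\in C_c(\R^n)$, put
\[
\mathcal J_j(E)=\int g(z)\,\min_{e\in J}o_E(z\star r_je,\delta r_j)\,d\mu_E(z).
\]
The integrand is lower semicontinuous in $z$, and it converges uniformly when $E$ converges in measure. So $\mathcal J_j$ is lower semicontinuous. We verify \eqref{hyp} for $\mathcal I(E)=c_\delta\int g\,d\mu_E$, with a constant $c_\delta>0$ depending only on $\delta$ and $m$.

Choose $g_1\in C_c(\Sigma')$ with $0\le g_1\le g$ and $\int g_1\,d\lambda\ge\frac12\int g\,d\lambda$, and an amplitude equal to $1-\vartheta$ on $\supp g_1$. Restrict $j$ to a subsequence along which $|e\cdot\theta_j|\le2\vartheta$ for all $e\in J$. For $z\in\supp g_1$ write $w=\nabla_Xu(z)$ and $q=1+\sigma_j(z)\phi$. Then $|w|$ is bounded below, and by Proposition~\ref{fold}(i)
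\begin{equation}\label{local}
\nabla_Xu_j(z')=q(a_j(z'))\,w+o(1)\qquad\text{for }z'\in B(z,2r_j),
\end{equation}
uniformly in $z$ and $z'$. Call $z$ \emph{good} if $q(a_j(z))\le2\vartheta$.

Let $z$ be good, $e\in J$ and $z_1=z\star r_je$. Along the line from $z$ to $z_1$ the phase $a_j$ varies by at most $2\vartheta$, so $q(a_j)\le c_0/8$ there. Hence
\[
|u_j(z_1)-u_j(z)|\le c_0|w|r_j/8+o(r_j).
\]
Choose a unit vector $e'$ with $e'\cdot w\ge|w|/2$ and $|e'\cdot\theta_j|\ge1/2$, and let $z_\pm=z_1\star(\pm\delta r_je'/2)$. From $z_1$ to $z_\pm$ the phase sweeps an interval of length at least $\delta/4$. By \eqref{local},
\[
\pm\big(u_j(z_\pm)-u_j(z_1)\big)\ge c_0|w|r_j/2-o(r_j).
\]
For large $j$ we thus have $\pm(u_j(z_\pm)-u_j(z))\ge c_0|w|r_j/4$, and also $|\nabla_Xu_j|\le3|w|$ on $B(z,2r_j)$. So $\pm(u_j-u_j(z))>0$ on the ball $B(z_\pm,c_0r_j/12)$, which is contained in $B(z_1,\delta r_j)$. By Theorem~\ref{T1}(ii),
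\[
o_{E^j_s}(z_1,\delta r_j)\ge c':=C_0^{-1}\Big(\frac{c_0}{12\delta}\Big)^Q\qquad\text{for }s=u_j(z).
\]

On $\supp g_1$ we have $|\nabla_Xu_j|\ge\vartheta|\nabla_Xu|/2$ for large $j$, and the function $(2\vartheta-1-\sigma_j\phi(a_j))^+$ is at most $1$ and vanishes at the points which are not good. By \eqref{coarea} and Proposition~\ref{fold}(ii),
\begin{align*}
\int_{-s_0}^{s_0}\mathcal J_j(E^j_s)\,ds&\ge\frac{c'\vartheta}2\int g_1\,\big(2\vartheta-1-\sigma_j\phi(a_j)\big)^+d\lambda\\
&\to\frac{c'\vartheta}4\int_0^2\big(2\vartheta-1-(1-\vartheta)\phi\big)^+da\ \int g_1\,d\lambda .
\end{align*}
The integral in $a$ is positive, since $\phi$ takes the value $-1$. This proves \eqref{hyp}.

Apply Lemma~\ref{generic} to all rational $\delta\in(0,1)$, to finitely many arcs $J$ covering the circle for each $\delta$, and to a countable uniformly dense family of nonnegative $g\in C_c(\R^n)$. Since $o_E\le C_0$, Fatou's lemma shows that the generic $E$ satisfies
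\[
\int g\ \limsup_{j\to\infty}\ \min_{e\in J}o_E(z\star r_je,\delta r_j)\,d\mu_E\ge c_\delta\int g\,d\mu_E
\]
for all these choices. Hence the upper limit under the integral is at least $c_\delta$ at $\mu_E$-a.e.\ point. As $r^Qo_E(z,r)$ is nondecreasing in $r$, (i) follows.

(ii) The ball $B(z\star r\nu,r/2)$ is contained in $B(z,2r)$ and in the half-space $\{(x'-x)\cdot\nu>0\}$. The approximation in (ii) would thus give $o_E(z\star r\nu,r/2)\to0$, which (i) excludes.

(iii) Let $\mathcal H^{Q-1}$ be the Hausdorff measure of $d$. We have $\mu_E\ll\mathcal H^{Q-1}$; this is a result of \cite{A01}, and here it can be seen directly. The flow of $X_i$ from the hyperplane $\{x_i=0\}$ gives measure preserving $C^1$ coordinates in which $X_i$ is a partial derivative. The corresponding projection onto the hyperplane maps $B(z,r)$ to a set of $(n-1)$-dimensional measure at most $|B(z,2r)|/r\le Cr^{Q-1}$. So it maps $\mathcal H^{Q-1}$-null sets to null sets. By one-dimensional slicing \cite[\S3.11]{AFP}, $|X_i\chi_E|$ vanishes on sets with null projection.

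Now let $S$ be transversal. By the density theorem \cite[2.10.19]{Fed}, we have $\mu_E(B(z,r)\setminus S)=o(r^{Q-1})$ for $\mathcal H^{Q-1}$-a.e.\ $z\in S$, hence for $\mu_E$-a.e.\ $z\in S$. At such a point there are $e$ and $\delta>0$ with $B(z\star re,C_0\delta r)\subset B(z,2r)\setminus S$ for all small $r$. Then $o_E(z\star re,\delta r)\to0$ by \eqref{iso}. In view of (i), $\mu_E(S)=0$.
\end{proof}

\section{Proof of Theorem~\ref{T3}}

We keep the notation of Section~\ref{S2}, and write $\bar u$ and $\bar u_j$ for the truncations of $u$ and $u_j$ to $[-s_0,s_0]$. For a fixed $\tau>0$ we consider the times $t_j=\tau r_j^2$ and the Brownian motion
\[
b_s=r_j^{-1}\big(\theta_j\cdot\beta_{r_j^2s},\ \theta_j^\perp\cdot\beta_{r_j^2s}\big).
\]
For $v\in\R^2$, $|\sigma|\le1$ and $a\in\R$ set
\[
\Xi(v,\sigma,a)=v_1\big(b^1_\tau+\sigma\Phi(a+b^1_\tau)-\sigma\Phi(a)\big)+v_2\int_0^\tau\big(1+\sigma\phi(a+b^1_s)\big)\,db^2_s .
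\]
This is the increment, along the diffusion of the model \eqref{model}, of a function with horizontal gradient $(1+\sigma\phi)v$.

\begin{lemma}\label{expansion}
Uniformly for $z$ in compact subsets of $\Sigma$,
\[
\Ex\Big|\frac{\bar u_j(Z^z_{t_j})-\bar u_j(z)}{r_j}-\Xi\big(v(z),\sigma_j(z),a_j(z)\big)\Big|\to0 .
\]
\end{lemma}
\begin{proof}
It is enough to prove this for $u_j$. Indeed, passing to $\bar u_j$ truncates the quotient at levels which tend to $\pm\infty$, and $\Xi$ is bounded in $L^2$. By \eqref{ito}, the function $u$ accounts for the part $v\cdot b_\tau$ of $\Xi$. It remains to treat $u_j-u$.

The event $\sup_{s\le\tau}|b_s|>j$ has probability at most $Ce^{-cj^2}$, while $|u_j-u|\le C\varepsilon^{-j}r_j$. So this event can be disregarded. If $x$ lies within distance $jr_j$ of the grid lines, then $\eta_j$ vanishes at both ends of the path and there is nothing to prove. Otherwise both ends lie over the same square. By It\^o's formula and isometry, \eqref{zeta} and \eqref{rest}, the corresponding function $\zeta$ satisfies
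\[
Y:=\zeta(Z^z_{t_j})-\zeta(z)=r_j\int_0^\tau\phi(a_j(z)+b^1_s)\,db^2_s+o(r_j)\qquad\text{in }L^2 .
\]
The increment of $h_j\Theta_j(\zeta/h_j)$ is $\Theta_j'(\zeta(z)/h_j)Y+O(jY^2/h_j)$, and the error is $o(r_j)$ in $L^1$. The increment of $\psi\eta_jv_2$ is $O(r_j+jr_j/\ell_j)$ in $L^1$, which becomes $o(r_j)$ when multiplied by $h_j$. So the second summand of $u_j$ in \eqref{uj} has increment $\sigma_j(z)v_2(z)Y+o(r_j)$. In the third summand, the increment of $\sigma_jv_1$ is $o(1)$ in $L^1$, and that of $a_j$ is $b^1_\tau$. These are the remaining terms of $\Xi$.
\end{proof}

Conditionally on $b^1$, the stochastic integral in $\Xi$ is Gaussian. Its absolute value therefore has mean $\mm_\tau M(\sigma,a)$, where
\[
M(\sigma,a)=\Ex\Big(\frac1\tau\int_0^\tau\big(1+\sigma\phi(a+b^1_s)\big)^2ds\Big)^{1/2}\le2 .
\]
The function $M$ is continuous, and $M(-\sigma,a)=M(\sigma,a+1)$. Since $\Phi$ is $1$-Lipschitz,
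\begin{equation}\label{Xi}
\big|\,\Ex|\Xi(v,\sigma,a)|-\mm_\tau|v|M(\sigma,a)\big|\le4\mm_\tau|v_1|,\qquad\Ex|\Xi(v,0,a)|=\mm_\tau|v| .
\end{equation}
As $\tau\to0$, $M(\frac12,\cdot)$ tends uniformly to $1+\phi/2$. We fix $\tau$, depending only on $\phi$, so that
\[
M_1:=\frac{\mm_\tau}2\int_0^2\big|M(\tfrac12,a+1)-M(\tfrac12,a)\big|\,da>0 .
\]
Almost surely $\phi(a+b^1_s)$ is not constant in $s$. The strict Cauchy--Schwarz inequality and $\int_0^2\phi=0$ then give
\[
M_0:=\frac12\int_0^2M(\tfrac12,a)\,da>\frac12\int_0^2\Ex\,\frac1\tau\int_0^\tau\big(1+\tfrac12\phi(a+b^1_s)\big)\,ds\,da=1 .
\]

\begin{proof}[Proof of Theorem~\ref{T3}]
Let $C_1=8\mm_\tau+2$. Choose $c_1>0$ and then $\delta\in(0,c_1/4)$ so small that $\delta<1$, $C_1\delta<M_1$ and
\begin{equation}\label{choice}
M_0-4\delta\ge1+c_1,\qquad(1-\delta)^2+(M_1-C_1\delta)^2\ge(1+c_1)^2 .
\end{equation}
We prove \eqref{sup} with $c=c_1\delta/4$, by applying Lemma~\ref{generic} to $\mathcal I=(1+c)P$ and to $\mathcal J_j=\mathcal L_{t_j}$ or $\mathcal J_j=\mathcal G_{t_j}$. We may assume $\lambda(\Sigma)>0$.

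\emph{Choice of the amplitude.} For a unit vector $\nu$, the proportion of unit vectors $\theta$ with $|\theta\cdot\nu|<\delta$ exceeds $\delta/2$. By Fubini's theorem there is $\theta$ such that the open set
\[
O=\{z\in\Sigma:\ |\theta\cdot\nabla_Xu|<\delta|\nabla_Xu|\}\subset\Sigma'
\]
satisfies $\lambda(O)>\delta\lambda(\Sigma)/2$. Choose a finite union of open cubes $O_1\Subset O$ with $\lambda(O_1)\ge\delta\lambda(\Sigma)/2$, and an open set $O_2\Subset\Sigma\setminus\overline{O_1}$ with $\lambda(O_1)+\lambda(O_2)\ge(1-\delta^2)\lambda(\Sigma)$. Then
\begin{equation}\label{gain}
(1+c_1)\lambda(O_1)+\lambda(O_2)\ge(1+c)\lambda(\Sigma)=\int_{-s_0}^{s_0}\mathcal I(E_s)\,ds .
\end{equation}
Take an amplitude equal to $\frac12$ on $O_1$ and to $0$ on $O_2$. Restrict $j$ to a subsequence with $\theta_j\to\theta$, so that eventually $|v_1|\le\delta|v|$ on $O_1$.

\emph{Ledoux's functional.} By \eqref{Lsym},
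\[
\int_{-s_0}^{s_0}\mathcal L_{t_j}(E^j_s)\,ds=\frac1{\mm_\tau r_j}\int\Ex\big|\bar u_j(Z^z_{t_j})-\bar u_j(z)\big|\,dz .
\]
By Lemma~\ref{expansion} and \eqref{Xi}, the contribution of $O_2$ tends to $\lambda(O_2)$, and that of $O_1$ is at least $\int_{O_1}(M(\sigma_j,a_j)-4\delta)\,d\lambda-o(1)$. By Proposition~\ref{fold}(ii), this has lower limit at least $(M_0-4\delta)\lambda(O_1)$. Now \eqref{choice} and \eqref{gain} give \eqref{hyp}.

\emph{De Giorgi's functional.} Let $f^j_s(z)=W_{t_j}\chi_{E^j_s}(z)=\mathbb P(u_j(Z^z_{t_j})>s)$. The functions $\int_{-s_0}^{s_0}f^j_s\,ds=W_{t_j}\bar u_j+s_0$ converge locally uniformly to $\bar u+s_0$. Integrating by parts against test functions, we obtain
\begin{align}
\liminf_j\int_{-s_0}^{s_0}\int_{O_2}|\nabla_Xf^j_s|\,dz\,ds&\ge\lambda(O_2),\label{G0}\\
\liminf_j\int_{-s_0}^{s_0}\int_{O_1}|\theta_j^\perp\cdot\nabla_Xf^j_s|\,dz\,ds&\ge\int_{O_1}|\theta^\perp\cdot\nabla_Xu|\ge(1-\delta)\lambda(O_1).\label{G2}
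\end{align}
The excess comes from the other component of the gradient. Put $z'=z\star r_j\theta_j$, and let $g\in C_c(O_1)$ with $0\le g\le1$. The flow preserves measure, so for large $j$
\begin{equation}\label{quot}
\int_{O_1}|\theta_j\cdot\nabla_Xf^j_s|\,dz\ge\frac1{r_j}\int g(z)\,|f^j_s(z')-f^j_s(z)|\,dz .
\end{equation}
A random variable $Y$ with values in $[-s_0,s_0]$ satisfies
\[
\Ex|Y-y|=|s_0+y|+\int_{-s_0}^{s_0}\operatorname{sign}(s-y)\,\mathbb P(Y>s)\,ds
\]
for every $y\in\R$. Taking $y=\bar u_j(z)$, we find
\[
\int_{-s_0}^{s_0}|f^j_s(z')-f^j_s(z)|\,ds\ge\Big|\,\Ex|\bar u_j(Z^{z'}_{t_j})-\bar u_j(z)|-\Ex|\bar u_j(Z^z_{t_j})-\bar u_j(z)|\,\Big| .
\]
For $z\in\supp g$, Proposition~\ref{fold}(i) gives $|u_j(z')-u_j(z)|\le2\delta|v|r_j+o(r_j)$. Moreover $a_j(z')=a_j(z)+1$, while $v$ and $\sigma_j$ change by $o(1)$. By Lemma~\ref{expansion} and \eqref{Xi}, the right-hand side above is at least
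\[
r_j|v|\Big(\mm_\tau\big|M(\sigma_j,a_j+1)-M(\sigma_j,a_j)\big|-C_1\delta\Big)-o(r_j),
\]
all functions being evaluated at $z$. We integrate \eqref{quot} in $s$, insert this bound, apply Proposition~\ref{fold}(ii), and let $g$ increase to $\chi_{O_1}$. This gives
\begin{equation}\label{G1}
\liminf_j\int_{-s_0}^{s_0}\int_{O_1}|\theta_j\cdot\nabla_Xf^j_s|\,dz\,ds\ge(M_1-C_1\delta)\lambda(O_1).
\end{equation}
By Minkowski's inequality, \eqref{G2}, \eqref{G1} and \eqref{choice},
\[
\liminf_j\int_{-s_0}^{s_0}\int_{O_1}|\nabla_Xf^j_s|\,dz\,ds\ge(1+c_1)\lambda(O_1).
\]
With \eqref{G0} and \eqref{gain} this yields \eqref{hyp}, and \eqref{sup} is proved.

\emph{The lower limit.} The set $\mathcal O_i=\bigcup_{t<1/i}\{\mathcal L_t<P+1/i\}$ is open in $\mathcal E$. For a regular set $E=\{u>0\}$, \eqref{Lsym} gives
\[
\int_{-s_0}^{s_0}\mathcal L_t(E_s)\,ds=\int\frac2{\mm_t}\,\Ex\big(\bar u(z)-\bar u(Z^z_t)\big)^+dz .
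\]
The integrand vanishes outside the bounded set $\{u>-s_0\}$. By \eqref{ito} it is bounded, and it tends a.e.\ to $\chi_\Sigma|\nabla_Xu|$ as $t\to0$. So the left-hand side tends to $\int_{-s_0}^{s_0}P(E_s)\,ds$, and some $E_s$ with $|s|<s_0$ belongs to $\mathcal O_i$. Since $s_0$ is arbitrarily small, $\mathcal O_i$ is dense by Lemma~\ref{baire}. Inequality \eqref{inf} holds on $\bigcap_i\mathcal O_i$.
\end{proof}

\end{document}
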